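\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\q}{\mathtt{q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oq}{\cO_\q(G)}
\newcommand{\Dq}{\mathcal{D}_\q(G)}
\newcommand{\Uq}{U_\q(\mathfrak{g})}
\newcommand{\AffSym}{\widehat{\mathfrak{S}}_n}
\newcommand{\brT}{\mathsf{T}}
\newcommand{\brX}{\mathsf{X}}
\newcommand{\brY}{\mathsf{Y}}
\newcommand{\wdet}{\mathbf{d}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ot}{\otimes}
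\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{Id}}

\title[The rectangular representation via a single vector]{The rectangular representation of the double affine Hecke algebra via a single weight vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=GL_N$ or $SL_N$, and let $n=kN$. Jordan and Vazirani showed that the elliptic Schur-Weyl functor $F_n^G$ sends the quantized coordinate algebra $\Oq$ to the irreducible ``rectangular representation'' of the double affine Hecke algebra.

In this paper we give a short proof of their theorem, for both groups at once. A pigeonhole argument on the $N$ boxes of a column shows that the rectangular representation is determined by one weight vector. In $F_n^G(\Oq)$ this vector is the $k$th tensor power of the quantum volume form. The proof uses neither the classification of $\Y$-semisimple modules nor any prior construction of the rectangular representation.
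\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=GL_N$ or $SL_N$, and let $V$ be the vector representation of the quantum group $\Uq$. The algebra $\Dq$ of quantum differential operators acts on the quantized coordinate algebra $\Oq$, just as differential operators act on functions. For $n=kN$, the elliptic Schur-Weyl functor $F^G_n$ of \cite{Jordan,JV} turns a $\Dq$-module $M$ into a module for a double affine Hecke algebra (DAHA) $\HH$ of type $A_{n-1}$. Its underlying space consists of the invariants in $V^{\ot n}\ot M$, twisted by a power of the determinant when $G=GL_N$.

The algebra $\HH$ is generated by Hecke operators $T_i$, a rotation $\pi$, and a commutative subalgebra $\Y$. Its rectangular representation is the irreducible module with a $\Y$-weight basis indexed by the standard periodic tableaux on an $N\times\infty$ strip. It is denoted $L(k^N)$ in the $GL$ case and $\overline L(k^N)$ in the $SL$ case, where the definition also prescribes an eigenvalue of $\pi^N$. Our purpose is to give a simpler proof of the following result, whose full statement is Theorem \ref{thm-main}.

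\begin{theorem*}[Jordan--Vazirani \cite{JV}]
There are isomorphisms of DAHA modules,
$$F_n^{GL}(\cO_\q(GL_N))\cong L(k^N),\qquad F_n^{SL}(\cO_\q(SL_N))\cong \overline L(k^N).$$
\end{theorem*}

The proof in \cite{JV} matches the weights of the two sides, passing from walks to skew tableaux and then to periodic tableaux. It concludes by the construction and classification of irreducible $\Y$-semisimple modules \cite{Cherednik,SV}. For $SL_N$ it also needs a modified version of that theory, and an analysis of the $k$ twists of $\overline L(k^N)$ as quotients of an induced module.

We replace this structure theory with a property of one tableau. Let $R_0$ be the tableau that fills the strip column by column. Then $R_0$ is determined by its weight, even among tableaux whose rows are not required to increase (Proposition \ref{prop-column}). Call a vector a \emph{vacuum vector} if it has the weight of $R_0$, is antisymmetric in each column, and, in the $SL$ case, is fixed by $\pi^N$. The property of $R_0$ implies that a vacuum vector spans its weight space in the module it generates. It follows that at most one irreducible module contains a vacuum vector.

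Now $F_n^G(\Oq)$ has the vacuum vector $\omega^{\ot k}\ot 1$, where $\omega\in V^{\ot N}$ spans the determinant representation. The weight of this vector has multiplicity one and occurs in every nonzero subquotient, so the module is irreducible. The theorem follows, and so does the existence of the rectangular representation.

\subsection{Relation to earlier work}
We take as given the construction of the functor, which is needed to state the theorem, and three standard facts about $\Uq$, listed in Section \ref{sec-quantum}. Everything we need about DAHA modules is proved below, but several of the ideas come from earlier papers.

The basis of looped walks is that of \cite{JV}, and its weights are found there by the method of Orellana and Ram \cite{OR}. These weights are part of the theorem, so we repeat the computation. It is also an idea of \cite{JV} to evaluate $\pi^N$ on $\omega^{\ot k}\ot 1$ by reducing to $N$ strands. Here the reduction is done by naturality, with no scalars to compute.

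Recognizing a simple module by a one-dimensional representation of a parabolic subalgebra goes back to Zelevinsky \cite{Zelevinsky} and Rogawski \cite{Rogawski}. For the degenerate DAHA it was developed by Arakawa, Suzuki and Tsuchiya \cite{AST} and by Suzuki. The closest precedent for our Theorem \ref{thm-vacuum} is \cite[Proposition 7.1]{Suzuki}, and \cite[Section 6.2]{JV} has a similar count for the module induced from the whole rectangle. Proposition \ref{prop-rank-one} is a familiar rank one computation (compare \cite{Ram}), and the induction on length in Theorem \ref{thm-rect} follows \cite[Section 3]{SV}. What we add is the observation that, on the columns of the strip, the method reduces to a pigeonhole argument, and that this is enough to prove the theorem for both groups.

The rational analogue of the theorem is due to Calaque, Enriquez and Etingof \cite{CEE}, and an analogue at roots of unity to Bittmann, Chandler, Mellit and Novarini \cite{BCMN}. Gunningham, Jordan and Vazirani \cite{GJV} have since used parabolic sign idempotents and multisegments to show that the DAHA surjects onto a relative skein algebra of the torus. We do not use these results.

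\subsection{Outline}
Section \ref{sec-comb} contains the combinatorics. In Sections \ref{sec-quantum} and \ref{sec-DAHA} we recall the quantum algebras and the DAHA. In Section \ref{sec-rect} we characterize the rectangular representation by its vacuum vector, and in Section \ref{sec-main} we recall the functor and prove the main theorem.

\section{Combinatorics on the strip: periodic tableaux and looped walks}
\label{sec-comb}

Throughout, $N$ and $k$ are positive integers and $n=kN$. To treat the two groups together, we set
$$\kappa=0\quad\text{for } G=GL_N,\qquad\qquad \kappa=1/N\quad\text{for } G=SL_N.$$

\subsection{The extended affine symmetric group}
Let $\AffSym$ be the group of bijections $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$. It is generated by the shift $\pi:i\mapsto i+1$ and the reflections $s_i=s_{i+n}$, where $s_i$ exchanges $i+an$ and $i+1+an$ for every $a\in\ZZ$. These are the only pairs whose order $s_i$ reverses.\footnote{When $n=1$ the $s_i$, and the $T_i$ below, are omitted.} The length $\ell(w)$ is the least $l$ for which there is an expression $w=\pi^as_{i_1}\cdots s_{i_l}$; such an expression is called reduced. We have $\ell(w^{-1})=\ell(w)$, and (see \cite[Section 8.3]{BB})
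\begin{equation}\label{eq-descent}
\ell(ws_i)<\ell(w)\iff w(i)>w(i+1).
\end{equation}

\subsection{Periodic tableaux}
The $N\times\infty$ strip has a box $(j,m)$ in row $j$ and column $m$, for $1\le j\le N$ and $m\in\ZZ$. Rows are numbered downward, and the box $(j,m)$ lies on the diagonal $m-j$.

\begin{definition}
A (periodic) \emph{tableau} is a bijection $R$ from the strip to $\ZZ$ such that $R(j,m+k)=R(j,m)+n$. It is \emph{standard} if its rows and columns increase. We write $R\sim R'$ to mean that $R=R'$ in the $GL$ case, and that $R$ is a horizontal translate of $R'$ in the $SL$ case.
\end{definition}

The group $\AffSym$ acts on entries, and this action on tableaux is simply transitive. The entries in columns $1,\ldots,k$ represent each residue modulo $n$ once, so their sum is $(1+\cdots+n)+np(R)$ for some integer $p(R)$. We define the \emph{diagonal labels} of $R$ by
$$c_R(i)=m-j+\kappa\,p(R),\qquad\text{where } R(j,m)=i.$$
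These are the labels $\mathrm{diag}_R$ and $\mathrm{diag}_{\overline R}$ of \cite[Sections 6.3 and 6.4]{JV}. Since $p(s_iR)=p(R)$ and $p(\pi R)=p(R)+1$, we have
\begin{equation}\label{eq-labels}
c_R(i+n)=c_R(i)+k,\qquad c_{s_iR}=c_R\circ s_i,\qquad c_{\pi R}(i+1)=c_R(i)+\kappa.
\end{equation}
Translating $R$ one column to the right lowers $p(R)$ by $N$. Hence $c_R$ depends only on the $\sim$-class of $R$.

\subsection{The column reading tableau}
Let $R_0$ be the standard tableau $R_0(j,m)=(m-1)N+j$, and put $c_0=c_{R_0}$. Then $p(R_0)=0$, and the translates of $R_0$ are the tableaux $\pi^{aN}R_0$ for $a\in\ZZ$. The entry $i+1$ lies directly below $i$ exactly when $N\nmid i$.

\begin{proposition}\label{prop-column}
If a tableau $R$ has increasing columns and $c_R=c_0$, then $R\sim R_0$.
\end{proposition}

\begin{proof}
Since $c_0$ takes integer values, $\kappa p(R)$ is an integer. After a translation in the $SL$ case, we may assume that it is zero. Each integer then lies on the same diagonal in $R$ as in $R_0$.

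Let $a_1<\cdots<a_N$ be a column of $R$, and locate these numbers in $R_0$. There $a_{j+1}$ lies weakly to the right of $a_j$, because it is larger. Its diagonal is one less than that of $a_j$, so it lies in a strictly lower row. As there are only $N$ rows, $a_j$ lies in row $j$ of $R_0$. Thus $a_j$ has the same row and diagonal, and so the same box, in both tableaux.
\end{proof}

\subsection{Looped walks}
Let $\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $\ZZ^N$. Put $\wdet=\sum_j\epsilon_j$ and $|\lambda|=\sum_j\lambda_j$. The set $\Lambda^+$ of dominant weights consists of the weakly decreasing $\lambda\in\ZZ^N$, taken modulo $\ZZ\wdet$ in the $SL$ case.

\begin{definition}
A \emph{looped walk} is a sequence $\uu=(u_0,\ldots,u_n)$ in $\Lambda^+$ with $u_n=u_0+k\wdet$, in which every step $u_i-u_{i-1}$ is one of the $\epsilon_j$.
\end{definition}

In the $SL$ case we lift $\uu$ to a walk in $\ZZ^N$. The lift is unique up to adding a fixed multiple of $\wdet$ to all its terms. It still satisfies $u_n=u_0+k\wdet$, because $|u_n|-|u_0|=n$.

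\begin{proposition}\label{prop-walks}
Looped walks $\uu$ are in bijection with $\sim$-classes of standard tableaux $R$. If the $i$th step of $\uu$ is $\epsilon_j$, and $u_{i,j}$ denotes the $j$th coordinate of $u_i$, then
\begin{equation}\label{eq-walk-label}
c_R(i)=u_{i,j}-j-\kappa|u_0|.
\end{equation}
\end{proposition}

\begin{proof}
Extend $\uu$ to all $i\in\ZZ$ by $u_{i+n}=u_i+k\wdet$. Let $R(j,m)$ be the time at which the $j$th coordinate steps from $m-1$ to $m$. If we ignore dominance, this is a bijection onto the tableaux with increasing rows, with inverse $u_{i,j}=\max\{m\mid R(j,m)\le i\}$. Dominance says that coordinate $j$ reaches each value before coordinate $j+1$ does, that is, that the columns increase. Adding $\wdet$ to the walk translates $R$ by one column.

In row $j$, the entries from $\{1,\ldots,n\}$ occupy columns $u_{0,j}+1,\ldots,u_{0,j}+k$. Moving a window of $k$ boxes one step to the left along a row lowers its sum by $n$. Hence $p(R)=-|u_0|$, which gives \eqref{eq-walk-label}.
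\end{proof}

The entries $1,\ldots,n$ of $R$ form the skew tableau attached to $\uu$ in \cite[Section 2]{JV}, and \eqref{eq-walk-label} is its diagonal labelling.

\begin{example}
Let $N=k=2$. Columns $1$ to $4$ of $R_0$, and of the tableau $R$ of the walk $(2,0),(2,1),(3,1),(4,1),(4,2)$, are
$$R_0:\ \begin{array}{|c|c|c|c|}\hline 1&3&5&7\\\hline 2&4&6&8\\\hline\end{array}
\qquad\qquad
R:\ \begin{array}{|c|c|c|c|}\hline -2&-1&2&3\\\hline 1&4&5&8\\\hline\end{array}\ .$$
Here $p(R)=-2$. The labels $c_R(1),\ldots,c_R(4)$ are $-1,2,3,0$ for $GL_2$, and $-2,1,2,-1$ for $SL_2$.
\end{example}

\section{Quantum algebras: $\Uq$ and $\Oq$}
\label{sec-quantum}

We work over a field $\K$ of characteristic zero. The parameter $t=\q\in\K^\times$ is not a root of unity, and in the $SL$ case we fix a root $t^{1/N}\in\K$. For $\lambda\in\Lambda^+$, let $V_\lambda$ be the simple $\Uq$-module of highest weight $\lambda$. We write $V=V_{\epsilon_1}$, and $\sigma$ for the braiding. Put
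$$\langle\lambda,\mu\rangle=\sum_j\lambda_j\mu_j-\kappa|\lambda||\mu|,\qquad
2\rho=\sum_j(N+1-2j)\epsilon_j,\qquad C(\lambda)=\langle\lambda+2\rho,\lambda\rangle.$$
We use the following three facts, for which see \cite{KS,OR}.

\subsection{The Pieri rule}
The module $V\ot V_\lambda$ is the direct sum of the $V_{\lambda+\epsilon_j}$ for which $\lambda+\epsilon_j$ is dominant, each occurring once.

\subsection{The ribbon element}
On a summand $V_\mu\subset V\ot V_\lambda$, the double braiding $\sigma_{V_\lambda,V}\,\sigma_{V,V_\lambda}$ is the scalar $t^{C(\mu)-C(\lambda)-C(\epsilon_1)}$. For $\mu=\lambda+\epsilon_j$ the exponent equals
\begin{equation}\label{eq-ribbon}
2\langle\lambda,\epsilon_j\rangle+\langle2\rho,\epsilon_j-\epsilon_1\rangle=2\left(\mu_j-j-\kappa|\lambda|\right).
\end{equation}

\subsection{The Peter-Weyl decomposition}
Under the adjoint action of $\Uq$ we have
\begin{equation}\label{eq-PW}
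\Oq\cong\bigoplus_{\lambda\in\Lambda^+}V_\lambda\ot V_\lambda^*,
\end{equation}
and the summand $\lambda=0$ is spanned by $1$. The $\Dq$-module structure of $\Oq$ includes a second action $\partial_\lhd$ of $\Uq$, by translation. It acts on one tensor factor of each summand. We index the summands so that this factor is $V_\lambda$, and we write it first.

\section{The double affine Hecke algebra}
\label{sec-DAHA}

\subsection{One presentation for $GL_n$ and $SL_n$}

\begin{definition}
The algebra $\HH$ is generated by $\pi^{\pm1}$, elements $T_i$, and pairwise commuting elements $Y_i^{\pm1}$, for $i\in\ZZ$. The $T_i$ satisfy the same braid relations as the $s_i$, and
\begin{align*}
&T_{i+n}=T_i, && (T_i-t)(T_i+t^{-1})=0, && \pi T_i\pi^{-1}=T_{i+1},\\
&Y_{i+n}=t^{2k}Y_i, && T_iY_iT_i=Y_{i+1}, && \pi Y_i\pi^{-1}=t^{-2\kappa}Y_{i+1},
\end{align*}
while $T_iY_j=Y_jT_i$ for $j\not\equiv i,i+1 \bmod n$. In the $SL$ case we also impose $\pi^n=1$ and $Y_1\cdots Y_n=t^{n(k-N)}$.
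\end{definition}

Keeping only the generators $\pi$, $T_0,\ldots,T_{n-1}$ and $Y_1,\ldots,Y_n$, we recover the algebras of \cite[Section 4]{JV} at the parameters of the main theorem. These are $\HH_{q,t}(GL_n)$ at $q=t^{-2k}$, and $\HH_{\boldsymbol q,t}(SL_n)$ at $\boldsymbol q=t^{1/N}$. In the latter, our $Y_i$ is called $Z_i$.

For a reduced expression $w=\pi^as_{i_1}\cdots s_{i_l}$, put $T_w=\pi^aT_{i_1}\cdots T_{i_l}$. By the braid relations this depends only on $w$. The defining relations give
\begin{equation}\label{eq-cross}
Y_iT_i=T_iY_{i+1}-(t-t^{-1})Y_{i+1},\qquad Y_{i+1}T_i=T_iY_i+(t-t^{-1})Y_{i+1}.
\end{equation}
In particular $T_i$ commutes with $Y_i+Y_{i+1}$ and with $Y_iY_{i+1}$.

\subsection{Weights}
Let $\Y$ be the subalgebra generated by the $Y_i^{\pm1}$. For an $\HH$-module $M$ and a function $c:\ZZ\to\ZZ+\kappa\ZZ$, put
$$M[c]=\{v\in M\mid Y_iv=t^{2c(i)}v\text{ for all } i\}.$$
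We call $c$ a \emph{weight} of $M$ if $M[c]\neq0$. Since $t$ is not a root of unity, distinct weights give distinct characters of $\Y$. By \eqref{eq-labels}, for every tableau $R$ we have
\begin{equation}\label{eq-pi}
\pi M[c_R]=M[c_{\pi R}].
\end{equation}
The module $M$ is \emph{$\Y$-semisimple} if it has a basis of common eigenvectors for $\Y$. This property passes to submodules and quotients.

\begin{proposition}\label{prop-rank-one}
Let $M$ be $\Y$-semisimple. Suppose that $c$ is a weight of $M$ and that $c\circ s_i$ is not. Then either $c(i+1)=c(i)+1$ and $T_i$ acts on $M[c]$ by $t$, or $c(i+1)=c(i)-1$ and $T_i$ acts on $M[c]$ by $-t^{-1}$.
\end{proposition}

\begin{proof}
The space $M[c]=M[c]+M[c\circ s_i]$ is a common eigenspace of $Y_i+Y_{i+1}$, $Y_iY_{i+1}$ and the $Y_j$ with $j\not\equiv i,i+1$. These elements commute with $T_i$, so $T_i$ preserves $M[c]$. On this space the relation $T_iY_iT_i=Y_{i+1}$ reads $T_i^2=t^{2(c(i+1)-c(i))}$. The claim follows, because $T_i$ is diagonalizable with eigenvalues in $\{t,-t^{-1}\}$.
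\end{proof}

\section{Vacuum vectors and the rectangular representations}
\label{sec-rect}

\subsection{Vacuum vectors}

\begin{definition}
A \emph{vacuum vector} in an $\HH$-module $M$ is a nonzero $v\in M[c_0]$ such that $T_iv=-t^{-1}v$ whenever $N\nmid i$. In the $SL$ case we also require that $\pi^Nv=v$.
\end{definition}

\begin{theorem}\label{thm-vacuum}
If $v$ is a vacuum vector, then $(\HH v)[c_0]=\K v$. Any two irreducible $\HH$-modules that contain vacuum vectors are isomorphic.
\end{theorem}

\begin{proof}
Let $M_l$ be the span of the vectors $T_wv$ with $\ell(w)\le l$, and let $M_{-1}=0$. Then $\pi M_l=M_l$ and $T_iM_l\subset M_{l+1}$. We claim that, for all $w$ and $j$,
\begin{equation}\label{eq-triangular}
Y_jT_wv\equiv t^{2c_{wR_0}(j)}\,T_wv \pmod{M_{\ell(w)-1}}.
\end{equation}
For $\ell(w)=0$ this is \eqref{eq-pi}. Otherwise write $w=s_iw'$ with $\ell(w')=\ell(w)-1$. By \eqref{eq-cross} we have $Y_jT_wv\in T_iY_{s_i(j)}T_{w'}v+\K\,Y_{i+1}T_{w'}v$, and the claim follows by induction, using \eqref{eq-labels}. The eigenvalues in \eqref{eq-triangular} are nonzero, so $Y_jM_l=M_l$. Therefore $\HH v=\bigcup_lM_l$.

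If some column of $wR_0$ fails to increase, then $w(i)>w(i+1)$ for some $i$ with $N\nmid i$. By \eqref{eq-descent},
$$T_wv=T_{ws_i}T_iv=-t^{-1}T_{ws_i}v\in M_{\ell(w)-1}.$$
So $M_l/M_{l-1}$ is spanned by those $T_wv$ for which $\ell(w)=l$ and $wR_0$ has increasing columns. By \eqref{eq-triangular}, each has weight $c_{wR_0}$ in this quotient. By Proposition \ref{prop-column}, that weight is $c_0$ only if $w=1$ in the $GL$ case, or $w\in\langle\pi^N\rangle$ in the $SL$ case. In either case $l=0$ and $T_wv=v$. This proves the first statement.

Now let $M$ and $M'$ be irreducible, with vacuum vectors $v$ and $v'$. Then $(v,v')$ is a vacuum vector in $M\oplus M'$. By the first statement, the submodule $\Gamma$ that it generates contains neither $(v,0)$ nor $(0,v')$. By irreducibility $\Gamma$ meets each summand in zero, so both projections are injective on $\Gamma$. They are also nonzero, and hence $M\cong\Gamma\cong M'$.
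\end{proof}

\subsection{Rectangular modules}

\begin{definition}\label{def-rect}
An $\HH$-module is \emph{rectangular} if it has a basis $\{v_R\}$, indexed by the $\sim$-classes of standard tableaux, in which $v_R$ has weight $c_R$. In the $SL$ case we also require that $\pi^Nv_{R_0}=v_{R_0}$.
\end{definition}

In these terms, $L(k^N)$ and $\overline L(k^N)$ are defined in \cite[Sections 6.3 and 6.4]{JV} as the irreducible rectangular modules.\footnote{For $SL$, the identification of tableaux is written in \cite{JV} as $R\sim\pi^nR$. The class of $R_0$ is also taken there to be fixed by $\pi^N$, with a one-dimensional weight space. So the strip must be understood to have no marked column, which is what our relation $\sim$ expresses.} We do not assume that such modules exist, or that they are unique.

\begin{theorem}\label{thm-rect}
Every rectangular module $L$ is irreducible, and $v_{R_0}$ is a vacuum vector in it. Consequently, any two rectangular modules are isomorphic.
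\end{theorem}

\begin{proof}
We first show that $v_{R_0}$ is a vacuum vector. Let $N\nmid i$, so that $c_0(i+1)=c_0(i)-1$. By Proposition \ref{prop-rank-one}, it suffices to show that $c_0\circ s_i$ is not a weight of $L$. Suppose that $c_0\circ s_i=c_R$ with $R$ standard. Then $c_R(i+1)>c_R(i)$, so $i$ and $i+1$ lie in different columns of $R$. Hence $s_iR$ has increasing columns, and $s_iR\sim R_0$ by Proposition \ref{prop-column}. This is impossible, since $i$ and $i+1$ share a column of $R_0$.

Next, $\dim L[c_0]=1$ by Proposition \ref{prop-column}, so $c_0$ cannot be a weight of both a submodule $S$ and the quotient $L/S$. To prove irreducibility, it is therefore enough to show that $c_0$ is a weight of every nonzero subquotient $M$ of $L$.

Among the standard tableaux $R=wR_0$ for which $c_R$ is a weight of $M$, choose one with $\ell(w)$ least. Suppose that $\ell(s_iw)<\ell(w)$ for some $i$. Then $w^{-1}(i)>w^{-1}(i+1)$ by \eqref{eq-descent}. In other words, the two boxes holding $i$ and $i+1$ in $R$ are filled in the opposite order in $R_0$. Since both tableaux are standard, one of these boxes lies strictly above and strictly to the right of the other. It follows that $s_iR$ is standard, and that $|c_R(i+1)-c_R(i)|\ge2$. By Proposition \ref{prop-rank-one}, $c_{s_iR}$ is then a weight of $M$, contrary to the choice of $w$. So $w$ is a power of $\pi$, and $c_0$ is a weight of $M$ by \eqref{eq-pi}.

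The last statement now follows from Theorem \ref{thm-vacuum}.
\end{proof}

\section{The functor, and the main theorem}
\label{sec-main}

\subsection{The module $F_n^G(\Oq)$}
The one-dimensional module $V_{k\wdet}$ is the $k$th power of the determinant in the $GL$ case, and is trivial in the $SL$ case. By definition,
$$F_n^G(\Oq)=\Hom_{\Uq}\left(V_{k\wdet},\,V^{\ot n}\ot\Oq\right),$$
where $\Oq$ carries the adjoint action. Number the copies of $V$ from right to left, and consider the following endomorphisms of $V^{\ot n}\ot\Oq$.
\begin{itemize}
\item For $1\le i<n$, $\brT_i$ is the braiding of the $(i+1)$st and $i$th copies of $V$.
\item $\brY_1$ is the double braiding of the first copy of $V$ with $\Oq$, for the action $\partial_\lhd$. On a summand of \eqref{eq-PW}, it is the double braiding of $V$ with $V_\lambda$.
\item $\brX_1$ acts on the last two factors $V\ot\Oq$, by the coaction $V\to V\ot\Oq$ followed by multiplication in $\Oq$.
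\end{itemize}
The next statement is the construction of the module that the main theorem describes.

\begin{theorem}[{\cite[Section 3]{Jordan}; for $GL_N$, \cite[Section 7.1]{JV}}]\label{thm-functor}
Put $\boldsymbol r=1$ for $GL_N$, and $\boldsymbol r=t^{1/N-N}$ for $SL_N$. For every $k\geq1$, the algebra $\HH$ acts on $F_n^G(\Oq)$ by
$$T_i=t^{\kappa}\brT_i\quad(1\le i<n),\qquad Y_1=\brY_1,\qquad \pi=\boldsymbol r^{-1}\brX_1\brT_1\cdots\brT_{n-1}.$$
\end{theorem}

\subsection{The weight basis}
By \eqref{eq-PW} and duality,
$$F_n^G(\Oq)\cong\bigoplus_{\lambda\in\Lambda^+}\Hom_{\Uq}\left(V_{\lambda+k\wdet},\,V^{\ot n}\ot V_\lambda\right),$$
and $\brT_i$ and $\brY_1$ act on the right side by post-composition. For a looped walk $\uu$, let $L_{\uu}$ be the line spanned by the composite of Pieri inclusions
\begin{equation}\label{eq-line}
V_{u_n}\to V\ot V_{u_{n-1}}\to V^{\ot2}\ot V_{u_{n-2}}\to\cdots\to V^{\ot n}\ot V_{u_0}.
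\end{equation}
Applying the Pieri rule $n$ times shows that $F_n^G(\Oq)=\bigoplus_{\uu}L_{\uu}$.

\begin{proposition}\label{prop-weights}
If the looped walk $\uu$ corresponds to the tableau $R$, then $L_{\uu}$ has weight $c_R$.
\end{proposition}

\begin{proof}
By periodicity it suffices to consider $Y_i$ for $1\le i\le n$. We have
$$Y_i=t^{2\kappa(i-1)}\,\brT_{i-1}\cdots\brT_1\brY_1\brT_1\cdots\brT_{i-1}.$$
The product of operators on the right is the double braiding of the $i$th copy of $V$ with $V^{\ot(i-1)}\ot V_{u_0}$. By naturality, it scales \eqref{eq-line} by the value of the double braiding on $V_{u_i}\subset V\ot V_{u_{i-1}}$. Let the $i$th step be $\epsilon_j$, and note that $|u_{i-1}|=|u_0|+i-1$. By \eqref{eq-ribbon} and \eqref{eq-walk-label}, $Y_i$ acts on $L_{\uu}$ by $t$ to the power
\[2\kappa(i-1)+2\left(u_{i,j}-j-\kappa|u_{i-1}|\right)=2c_R(i).\qedhere\]
\end{proof}

\subsection{The action of $\pi^N$}
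Let $G=SL_N$. The walk of $R_0$ starts at $0$ and repeats the loop $\epsilon_1,\ldots,\epsilon_N$ a total of $k$ times. The Pieri inclusions along one loop compose to a morphism $\omega:\mathbf 1\to V^{\ot N}$, which we regard as an invariant vector. Hence the line of $R_0$ is spanned by $\omega^{\ot k}\ot1$.

\begin{proposition}\label{prop-twist}
For $G=SL_N$, the vector $\omega^{\ot k}\ot1$ is fixed by $\pi^N$.
\end{proposition}

\begin{proof}
The product $\brT_1\cdots\brT_{n-1}$ is the braiding $\sigma_{V,V^{\ot(n-1)}}$. Consider the operators
$$\pi=\boldsymbol r^{-1}\brX_1\sigma_{V,V^{\ot(n-1)}}\ \text{ on } V^{\ot n}\ot\Oq,\qquad
\pi'=\boldsymbol r^{-1}\brX_1\sigma_{V,V^{\ot(N-1)}}\ \text{ on } V^{\ot N}\ot\Oq.$$
By Theorem \ref{thm-functor} for $k=1$, the relation $(\pi')^N=1$ holds on invariant vectors, and in particular on $\omega\ot1$. For $0\le j\le N$, let
$$\iota_j=\id_{V^{\ot(N-j)}}\ot\,\omega^{\ot(k-1)}\ot\id_{V^{\ot j}\ot\Oq}:\ V^{\ot N}\ot\Oq\to V^{\ot n}\ot\Oq.$$
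For $j<N$, naturality of the braiding gives $\sigma_{V,V^{\ot(n-1)}}\,\iota_j=\iota_{j+1}\,\sigma_{V,V^{\ot(N-1)}}$. Also $\brX_1\iota_{j+1}=\iota_{j+1}\brX_1$, because $\iota_{j+1}$ is the identity on the last two factors. Hence $\pi\iota_j=\iota_{j+1}\pi'$, and
\[\pi^N(\omega^{\ot k}\ot1)=\pi^N\iota_0(\omega\ot1)=\iota_N(\pi')^N(\omega\ot1)=\iota_N(\omega\ot 1)=\omega^{\ot k}\ot1.\qedhere\]
\end{proof}

\subsection{The isomorphism}
We can now prove the theorem in the form given in \cite[Section 7.5]{JV}.

\begin{theorem}\label{thm-main}
Let $G=GL_N$ or $SL_N$, and let $n=kN$.
\begin{enumerate}
\item The module $F_n^G(\Oq)$ is the direct sum of the lines $L_{\uu}$. On $L_{\uu}$ the element $Y_i$ acts by $t^{2c_R(i)}$, where $c_R(i)$ is the diagonal label of $i$ in the tableau $R$ of $\uu$.
\item The module $F_n^G(\Oq)$ is irreducible, and up to isomorphism it is the only rectangular module. That is,
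$$F_n^{GL}(\cO_\q(GL_N))\cong L(k^N),\qquad F_n^{SL}(\cO_\q(SL_N))\cong\overline L(k^N).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop-weights} and the decomposition preceding it. Together with Propositions \ref{prop-walks} and \ref{prop-twist}, it says that $F_n^G(\Oq)$ is rectangular. Part (2) follows by Theorem \ref{thm-rect}.
\end{proof}

\begin{remark}
In \cite[Sections 6.2 and 6.3]{JV}, $L(k^N)$ is also described as the simple quotient of a module $M(k^N)$, induced from the $N\times k$ rectangular representation of the affine Hecke algebra. The seminormal basis vector of the column reading tableau is a vacuum vector that generates $M(k^N)$. So Theorem \ref{thm-vacuum} identifies any simple quotient of $M(k^N)$ with $F_n^{GL}(\cO_\q(GL_N))$ directly.
\end{remark}

\end{document}
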